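# One-weight bounds imply Bloom bounds: iterated commutators of multilinear multi-parameter operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two-weight (Bloom) estimates for commutators of every order of $n$-linear bi-parameter Calderón–Zygmund operators. The symbols may act in any slots, and each has its own Bloom weight. The estimates hold in the full range of exponents, for genuinely multilinear weights, with no $A_\infty$ assumption on the Bloom weights. They follow from a general principle: for an arbitrary multilinear operator, in any number of parameters, one-weight estimates imply Bloom estimates for all iterated commutators. We also prove matching necessity results for the symbol and for the weights.

## 1. Introduction

For an $n$-linear operator $T$ put
$$[b,T]_j(f_1,\dots,f_n)=bT(f_1,\dots,f_n)-T(f_1,\dots,bf_j,\dots,f_n).$$
Given symbols $b_1,\dots,b_N$ and slots $j_1,\dots,j_N\in\{1,\dots,n\}$, with repetitions allowed, put
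$$T_{\mathbf b}=[b_N,\dots[b_2,[b_1,T]_{j_1}]_{j_2}\dots]_{j_N}.$$

### 1.1. Notation

A *basis* is a family $\mathcal R$ of half-open axis-parallel boxes in $\mathbb R^d$ with the following property. There are integers $\kappa_1,\dots,\kappa_d\ge2$ such that cutting the $i$-th side of any $R\in\mathcal R$ into $\kappa_i$ equal parts, for every $i$, produces $\kappa=\prod\kappa_i$ boxes of $\mathcal R$. These are the *children* of $R$.

Examples are cubes, $m$-parameter rectangles (products of $m$ cubes), and flag rectangles. Zygmund rectangles, with sides $s,t,st$, form a basis with $(\kappa_i)=(2,2,4)$.

A *weight* is a measurable function with values in $(0,\infty)$. It need not be locally integrable. We write $\langle f\rangle_R$ for the mean of $f$ on $R$, and
$$\langle f\rangle_{s,R}=\langle|f|^s\rangle_R^{1/s},\qquad u_R=\exp\langle\log u\rangle_R .$$
Thus $u_R$ is the **geometric** mean of the weight $u$, and $(uv)_R=u_Rv_R$.

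For $\vec s=(s_0,\dots,s_n)\in(0,\infty)^{n+1}$ and $\vec w=(w_1,\dots,w_n)$, put $w=\prod_i w_i$ and
$$[\vec w]_{\vec s}=\sup_{R\in\mathcal R}\ \langle w\rangle_{s_0,R}\prod_{i=1}^n\langle w_i^{-1}\rangle_{s_i,R}.$$
The *full range* of exponents is
$$1<p_1,\dots,p_n\le\infty,\qquad \frac1p=\sum_i\frac1{p_i}>0. \tag{1.1}$$
For $\vec s=(p,p_1',\dots,p_n')$, the condition $[\vec w]_{\vec s}<\infty$ defines the genuinely multilinear class $A_{\vec p}$ of [16, 22].

Fix $\gamma=1/(8\kappa)$. For a measurable $b:\mathbb R^d\to\mathbb C$ we use the John–Strömberg local oscillation
$$\operatorname{osc}(b;R)=\inf\big\{t>0:\ |\{x\in R:|b(x)-c|>t\}|\le\gamma|R|\text{ for some }c\in\mathbb C\big\},$$
and we define
$$\|b\|_\nu=\sup_{R\in\mathcal R}\frac{\operatorname{osc}(b;R)}{\nu_R}.$$
If $\nu\in A_\infty$, this is equivalent to the usual weighted little BMO norm
$$\|b\|_{\mathrm{bmo}(\nu)}=\sup_R\frac1{\nu(R)}\int_R|b-\langle b\rangle_R|;$$
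see Remark 3.4. Unlike that norm, it is also meaningful when $\nu$ is not locally integrable.

### 1.2. Previous results

Li, Martikainen and Vuorinen [19] proved unweighted bounds for commutators of bilinear bi-parameter singular integrals with little BMO symbols. They obtained the Banach range in general, and the full range for paraproduct-free operators. The restriction to paraproduct-free operators was removed in their later work; see [20, 3]. They then proved the following theorem, which is the only deep result that we use.

**Theorem 0** ([22]). *Let $T$ be an $n$-linear bi-parameter Calderón–Zygmund operator on $\mathbb R^{d_1}\times\mathbb R^{d_2}$ in the sense of [22] (Hölder kernels and $T1$ conditions, paraproducts allowed). Let $\mathcal R$ be the bi-parameter rectangles, and assume (1.1). Then*
$$\|wT(\vec f)\|_p\le C\prod_i\|w_if_i\|_{p_i}\qquad\text{for all }\vec w\in A_{\vec p}.$$
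*The constant depends on $\vec w$ only through an upper bound for its characteristic.*

The Cauchy integral trick (see [5]) and extrapolation turn this into one-weight commutator bounds.

The strongest commutator theorem for these operators that I know is due to Airta, Li and Martikainen [2]. It is the **first-order** Bloom estimate
$$\|\nu^{-1}w\,[b,T]_j(\vec f)\|_p\lesssim\|b\|_{\mathrm{bmo}(\nu)}\prod_i\|w_if_i\|_{p_i}. \tag{1.2}$$
It holds in the range (1.1) when $\vec w$ and $(w_1,\dots,w_j/\nu,\dots,w_n)$ lie in $A_{\vec p}$ **and $\nu\in A_\infty$**.

Higher-order estimates with several weighted symbols are known when one of the two difficulties is absent:

- For linear multi-parameter operators they are in [21, 1], following the first-order result [8].
- For multilinear one-parameter operators they are due to K. Li [18], under an $A_\infty$ assumption on the Bloom weights.

The conjugation method can add further *unweighted* BMO symbols to a known first-order Bloom estimate [9, 12].

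Two abstract results are also relevant. Matrix-weighted bounds imply Bloom bounds [11]. Laukkarinen and Lorist [13] recently observed that, for linear operators and the basis of cubes, scalar one-weight bounds imply Bloom bounds. Their argument passes through sparse domination, whose natural analogue fails for rectangles [4].

### 1.3. New results

Attach a weight $\nu_l$ to each symbol $b_l$. For $S\subset\{1,\dots,N\}$ define the tuple $\vec w^{\,S}$ by
$$w_i^S=w_i\prod_{l\in S,\ j_l=i}\nu_l^{-1},$$
and put $w^S=\prod_iw_i^S$.

A *test function* is an $f\in L^\infty_c$ such that all $b_l$ and all $\log\nu_l$ are bounded on $\{f\ne0\}$. The commutator $T_{\mathbf b}$ is defined on test functions for arbitrary measurable symbols. Remark 4.1 treats other inputs.

**Theorem A.** *Let $T$, $\mathcal R$ and the exponents be as in Theorem 0. Let $N\ge1$, let the slots be arbitrary, and suppose that $\vec w^{\,S}\in A_{\vec p}$ for all $S\subset\{1,\dots,N\}$. Then, for all symbols with $\|b_l\|_{\nu_l}<\infty$ and all test functions,*
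$$\Big\|\frac{w}{\nu_1\cdots\nu_N}\,T_{\mathbf b}(\vec f)\Big\|_p\le C\prod_{l=1}^N\|b_l\|_{\nu_l}\prod_{i=1}^n\|w_if_i\|_{p_i}. \tag{1.3}$$

If all symbols act in one slot $j$, two weight conditions suffice. Suppose that $\vec w$ and $(w_1,\dots,w_j/\nu,\dots,w_n)$ lie in $A_{\vec p}$. Let $\nu_l=\nu^{\theta_l}$, where $\theta_l\ge0$ and $\sum\theta_l=1$. Then every $\vec w^{\,S}$ lies in $A_{\vec p}$ by Hölder's inequality, so
$$\|\nu^{-1}w\,T_{\mathbf b}(\vec f)\|_p\lesssim\prod_l\|b_l\|_{\nu^{\theta_l}}\prod_i\|w_if_i\|_{p_i}.$$

Theorem A improves (1.2) in three ways: it allows any order, it allows independent Bloom weights in different slots, and it drops the hypothesis $\nu\in A_\infty$.

The last point matters already for $N=1$, because multilinear Bloom weights need not be locally integrable, as K. Li observed [18]. For example, take $n=2$, $p_1=p_2=2$, $d_1=1$, $j=1$, $w_1=\nu=|x_1|^{-5/4}$ and $w_2=|x_1|^{1/3}$.

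Theorem A is a special case of the following principle.

**Theorem B.** *Let $\mathcal R$ be any basis, let $\vec s\in(0,\infty)^{n+1}$, and let $p,p_1,\dots,p_n\in(0,\infty]$. Let $T$ be any $n$-linear map from $(L_c^\infty)^n$ to measurable functions. Suppose that, for some increasing function $\Phi$,*
$$\|wT(\vec f)\|_p\le\Phi([\vec w]_{\vec s})\prod_i\|w_if_i\|_{p_i}\qquad\text{whenever }[\vec w]_{\vec s}<\infty. \tag{1.4}$$
*If $[\vec w^{\,S}]_{\vec s}\le\Lambda$ for all $S$, then (1.3) holds with $C=C'\Phi(\Lambda')$. Here $C'$ and $\Lambda'$ depend only on $N,\vec s,p,\kappa,\Lambda$.*

No relation between the exponents is required, so limited-range and off-diagonal weight classes are included.

For $n=1$, Theorem B says the following. Let $1<p<\infty$, and let $T$ be bounded on $L^p(v\,dx)$ for all $v\in A_p(\mathcal R)$, with norm controlled by the characteristic. Then for $\mu,\lambda\in A_p(\mathcal R)$, $\nu=(\mu/\lambda)^{1/p}$ and $\theta_l$ as above,
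$$\|[b_N,\dots[b_1,T]\dots]\|_{L^p(\mu\,dx)\to L^p(\lambda\,dx)}\lesssim\prod_l\|b_l\|_{\mathrm{bmo}(\nu^{\theta_l})}.$$
This applies, with Zygmund weights, to the multipliers of Fefferman and Pipher [6]. It applies, with flag weights, to the flag Calderón–Zygmund operators of Foster, Li and Martikainen [7], for which [7] gives one-weight commutator bounds.

To state the converse results, call $T$ *non-degenerate* if there is a constant $C_0$ with the following property. For every $R\in\mathcal R$ there are $\tilde R,R^*\in\mathcal R$ with
$$|\tilde R|=|R|,\qquad R\cup\tilde R\subset R^*,\qquad |R^*|\le C_0|R|,$$
such that $T(\vec f)(x)=\int K(x,\vec y)\prod_if_i(y_i)\,d\vec y$ for a.e. $x\in\tilde R$ and all bounded $f_i$ supported in $R$. Moreover, for some $\zeta$ with $|\zeta|=1$,
$$C_0^{-1}|R|^{-n}\le\operatorname{Re}(\zeta K)\le|K|\le C_0|R|^{-n}\quad\text{on }\tilde R\times R^n. \tag{1.5}$$

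An example is the tensor product $T_0$ of two $n$-linear Riesz transforms, with kernel
$$\prod_{a=1}^2\frac{(x^a-y_1^a)_1}{\big(\sum_i|x^a-y_i^a|^2\big)^{(nd_a+1)/2}}.$$
For $T_0$, obtain $\tilde R$ by translating each factor of $R$ by three side lengths in its first coordinate. Then $K\approx|R|^{-n}$ is positive on $\tilde R\times R^n$.

**Theorem C.** *Let $\mathcal R$ be the bi-parameter rectangles, and assume (1.1).*

*(a) In Theorem A, suppose that $T$ is non-degenerate, that $\nu_1=\dots=\nu_N=\nu$, and that $b_1=\dots=b_N=b$ is any complex measurable function. Let $\mathcal N$ be the best constant in*
$$\|\nu^{-N}wT_{\mathbf b}(\vec f)\|_p\le\mathcal N\prod_i\|w_if_i\|_{p_i}$$
*over test functions. Then $\mathcal N\approx\|b\|_\nu^N$.*

*(b) Suppose that all $\log w_i$ and $\log\nu_l$ lie in little BMO. If (1.3) holds for $T=T_0$ and all symbols, then $\vec w^{\,S}\in A_{\vec p}$ for every $S$.*

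### 1.4. Method

Given $b$ and $\nu$, put
$$\rho(x,y)=\nu(x)+\nu(y)+|b(x)-b(y)|.$$
For $0<\varepsilon\le1$, call a weight $G$ **$\varepsilon$-admissible** for $(b,\nu)$ if
$$\frac{G(x)}{G(y)}\le e^6\Big(\frac{\rho(x,y)}{\nu(y)}\Big)^{1+\varepsilon}\Big(\frac{\rho(x,y)}{\nu(x)}\Big)^{\varepsilon}\qquad\text{for all }x,y. \tag{1.6}$$

These weights replace the exponentials $e^{zb}$ of the Cauchy integral trick. Section 2 bounds a commutator by the conjugations of the operator with admissible weights. That argument decomposes the *range* of $(b,\nu)$, so it does not see the geometry of $\mathbb R^d$ or the number of parameters. Section 3 shows that admissible weights preserve the weight class when $\varepsilon$ is small.

## 2. From conjugations to commutators

Fix a measurable function $b$ and a weight $\nu$. Let $\mathcal F$ be a vector space of measurable functions that is closed under multiplication by bounded measurable functions. Assume that $b$ and $\log\nu$ are bounded on $\{f\neq0\}$ for each $f\in\mathcal F$.

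Let $\|f\|_X=\|uf\|_q$ and $\|g\|_Y=\|vg\|_p$, where $u,v$ are arbitrary weights and $p,q\in(0,\infty]$.

**Proposition 2.1.** *Let $\mathcal L$ be a linear map from $\mathcal F$ to measurable functions. Suppose that*
$$\|G\,\mathcal Lf\|_Y\le M\|Gf\|_X$$
*for all $f\in\mathcal F$ and all $\varepsilon$-admissible $G$. Then*
$$\|[b,\mathcal L]f\|_Y\le C_{\varepsilon,p}\,M\,\|\nu f\|_X\qquad(f\in\mathcal F).$$

A weight that is admissible for $\operatorname{Re}b$ or for $\operatorname{Im}b$ is admissible for $b$. We therefore assume throughout this section that $b$ is real.

### 2.1. Blocks

For $i\in\mathbb Z$ and an interval $I\subset\mathbb R$, let
$$E(i,I)=\{x:\ 2^{i-1}<\nu(x)\le2^i,\ b(x)\in I\}.$$
Call two dyadic intervals of the same length *close* if they are equal or adjacent.

Let $I=2^k[\ell,\ell+1)$ and $J=I+h2^k$, where $k,\ell,h\in\mathbb Z$. Let $\alpha,\beta\ge0$ be integers. The set
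$$A\times B=E(k-\alpha,I)\times E(k-\beta,J)$$
is called a *block* if it is nonempty and one of the following holds:

- **Near block:** $\min(\alpha,\beta)=0$ and $|h|\le1$.
- **Far block:** $I$ and $J$ are not close, but their dyadic parents are close. In this case $|h|\in\{2,3\}$.

*The blocks partition $\mathbb R^d\times\mathbb R^d$.* To see this, fix $(x,y)$, and let $k_0$ be the least integer with $\nu(x),\nu(y)\le2^{k_0}$. For $k\ge k_0$, consider the dyadic intervals of length $2^k$ containing $b(x)$ and $b(y)$. They are close for large $k$, and closeness passes to parents. If they are close at $k_0$, then $(x,y)$ lies in one near block and in no far block. Otherwise it lies in no near block and in exactly one far block, whose $k$ is the last scale at which the intervals are not close.

A *family of type $(\alpha,\beta)$* is a finite set of blocks that have the same $\alpha,\beta,h$, the same residue of $\ell$ modulo $8$, and the same residue of $k$ modulo
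$$L=\max(\alpha,\beta)+1.$$
Within a family, the sets $A$ are pairwise disjoint, and so are the sets $B$. Indeed, different values of $k$ give disjoint ranges of $\nu$. For equal $k$, different values of $\ell$ give disjoint ranges of $b$.

### 2.2. One weight for a whole family

**Lemma 2.2.** *For each family of type $(\alpha,\beta)$ there is an $\varepsilon$-admissible $G$ such that*
$$\frac{G(x)}{G(y)}\ge\Gamma:=e^{-18}\,2^{\beta+\varepsilon(\alpha+\beta)}$$
*whenever $(x,y)$ lies in a block of the family.*

*Proof.* For near blocks, take $G=\nu^{1+\varepsilon}$ if $\alpha=0$, and $G=\nu^{-\varepsilon}$ otherwise, in which case $\beta=0$. Both weights are admissible, because $\rho(x,y)\ge\max(\nu(x),\nu(y))$. On a block, the ratio $G(x)/G(y)$ is at least $2^{(\beta-1)(1+\varepsilon)}$ in the first case and at least $2^{(\alpha-1)\varepsilon}$ in the second.

Now consider a family of far blocks. For each of the finitely many scales $k$ that occur, let $F_k$ be the union of the family's intervals $J$ of length $2^k$. Define
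$$H_k(x)=\min\Big\{2^k,\ \max\big\{2^{k-\beta},\ \nu(x),\ \operatorname{dist}(b(x),F_k)\big\}\Big\},\qquad H=\prod_kH_k .$$
Then
$$2^{k-\beta}\le H_k\le2^k,\qquad |H_k(x)-H_k(y)|\le\rho(x,y). \tag{2.1}$$

*Upper bound.* We claim that
$$\frac{H(x)}{H(y)}\le e^2\,\frac{\rho(x,y)}{\nu(y)}\qquad\text{for all }x,y. \tag{2.2}$$
Write $\rho=\rho(x,y)$. Let $U_k$ be the open interval $(H_k(y),H_k(x))$, understood as empty if $H_k(x)\le H_k(y)$. Then
$$\log\frac{H(x)}{H(y)}\le\sum_k\int_{U_k}\frac{dt}t .$$
By (2.1) and $L>\beta$, the intervals $U_k$ are disjoint and have length at most $\rho$. If $U_k$ is nonempty, then $H_k(y)<2^k$, and hence $H_k(y)\ge\nu(y)$. So the parts of the $U_k$ below $\rho$ contribute at most $\log(\rho/\nu(y))$ in total.

Only scales with $2^k>\rho$ contribute above $\rho$. List them as $k_0<k_1<\cdots$. The first contributes at most $|U_{k_0}|/\rho\le1$. For $m\ge1$ we have
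$$2^{k_m-\beta}\ge2^{k_0+mL-\beta}\ge2^{k_0+m}>2^m\rho,$$
so the scale $k_m$ contributes at most $2^{-m}$. The total above $\rho$ is at most $2$, which proves (2.2).

*Lower bound.* Let $(x,y)$ lie in a block of the family, with intervals $I,J$ of length $2^k$. Then $\rho(x,y)\le6\cdot2^k$. We compare the factors of $H$ scale by scale.

- **The scale $k$.** Every interval in $F_k$ has the form $I+(h+8z)2^k$ with $z\in\mathbb Z$, and $|h+8z|\ge2$. Hence $\operatorname{dist}(b(x),F_k)\ge2^k$ and $H_k(x)=2^k$. Also $b(y)\in F_k$ and $\nu(y)\le2^{k-\beta}$, so $H_k(y)=2^{k-\beta}$.
- **Scales $k'<k$.** Here $2^{k'}\le2^{k-L}<\min(\nu(x),\nu(y))$. Hence $H_{k'}(x)=H_{k'}(y)=2^{k'}$.
- **Scales $k'=k+mL$ with $m\ge1$.** By (2.1),
$$\frac{H_{k'}(y)}{H_{k'}(x)}\le1+\frac{6\cdot2^k}{2^{k'-\beta}}\le1+6\cdot2^{-m}.$$

Multiplying these gives $H(x)/H(y)\ge e^{-6}2^\beta$ on every block of the family.

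Define $\tilde H$ in the same way, with $\alpha$ in place of $\beta$ and the intervals $I$ in place of the intervals $J$. By symmetry,
$$\frac{\tilde H(y)}{\tilde H(x)}\le e^2\frac{\rho(x,y)}{\nu(x)}\ \text{ for all }x,y,\qquad \frac{\tilde H(y)}{\tilde H(x)}\ge e^{-6}2^\alpha\ \text{ on the blocks of the family}.$$
Since $\varepsilon\le1$, the weight $G=H^{1+\varepsilon}\tilde H^{-\varepsilon}$ has both required properties. ∎

### 2.3. Proof of Proposition 2.1

Put $r=\min(1,p)$.

**Step 1: a diagonal estimate.** Let $\{A_\tau\times B_\tau\}$ be a family of type $(\alpha,\beta)$, and let $f_\tau\in\mathcal F$ vanish outside $B_\tau$. We show that
$$\Big\|\sum_\tau1_{A_\tau}\mathcal Lf_\tau\Big\|_Y\le2^{1/r}\,\frac M\Gamma\,\Big\|\sum_\tau|f_\tau|\Big\|_X. \tag{2.3}$$

Take $G$ from Lemma 2.2 and put $g_\tau=\inf_{A_\tau}G$. Then $0<g_\tau<\infty$, and $G\le g_\tau/\Gamma$ on $B_\tau$.

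We extract the diagonal by the classical device of independent random signs $\sigma_\tau$. For any numbers $z_\tau$ and any index $\tau_0$,
$$|z_{\tau_0}|^r\le2\,\mathbb E\Big|\sum_\tau\sigma_\tau z_\tau\Big|^r.$$
Indeed, of two sums that differ only in the sign $\sigma_{\tau_0}$, at least one has modulus at least $|z_{\tau_0}|$.

The sets $A_\tau$ are disjoint, and $G\ge g_\tau$ on $A_\tau$. Therefore, almost everywhere,
$$\Big|\sum_\tau1_{A_\tau}\mathcal Lf_\tau\Big|^r\le2\,\mathbb E\Big|G\,\mathcal L\Big(\sum_\tau\sigma_\tau\frac{f_\tau}{g_\tau}\Big)\Big|^r .$$
Multiply by $v^r$, use the triangle inequality in $L^{p/r}$, and apply the hypothesis. Since $G|f_\tau|/g_\tau\le|f_\tau|/\Gamma$, we obtain (2.3).

**Step 2: the commutator on one family.** Let $k_\tau$ be the scale of the block $\tau$, and let $t_\tau$ be the left endpoint of its interval $I$. Then
$$|b-t_\tau|\le2^{k_\tau}\ \text{ on }A_\tau,\qquad |b-t_\tau|\le4\cdot2^{k_\tau}\le2^{\beta+3}\nu\ \text{ on }B_\tau .$$
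Since $[b,\mathcal L]=[b-t_\tau,\mathcal L]$ and the $A_\tau$ are disjoint,
$$\Big|\sum_\tau1_{A_\tau}[b,\mathcal L](1_{B_\tau}f)\Big|\le\Big|\sum_\tau1_{A_\tau}\mathcal L(2^{k_\tau}1_{B_\tau}f)\Big|+\Big|\sum_\tau1_{A_\tau}\mathcal L\big((b-t_\tau)1_{B_\tau}f\big)\Big| .$$
Apply (2.3) to both terms. In each case $\sum_\tau|f_\tau|\le2^{\beta+3}\nu|f|$, because the $B_\tau$ are disjoint. The factor $2^\beta$ cancels against $\Gamma$, and we get
$$\Big\|\sum_\tau1_{A_\tau}[b,\mathcal L](1_{B_\tau}f)\Big\|_Y\le C_p\,M\,2^{-\varepsilon(\alpha+\beta)}\|\nu f\|_X. \tag{2.4}$$

**Step 3: summation.** Let $Z_t=\{|b|+|\log\nu|\le t\}$, where $t$ is so large that $f$ vanishes outside $Z_t$.

Only finitely many blocks meet $Z_t\times Z_t$. For such blocks, $k-\alpha$ and $k-\beta$ are bounded. The scale $k$ is bounded too: for near blocks it equals one of these two numbers, and for far blocks $2^k\le|b(x)-b(y)|\le2t$. Finally, $I$ must meet $[-t,t]$.

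The blocks partition the set of pairs. Summing over these finitely many blocks, linearity gives
$$[b,\mathcal L]f=\sum_{A\times B}1_A\,[b,\mathcal L](1_Bf)\qquad\text{a.e. on }Z_t .$$
For each $(\alpha,\beta)$, the blocks in this sum split into at most $7\cdot8\cdot L$ families. Since $\|\cdot\|_Y^r$ is subadditive, (2.4) gives
$$\|1_{Z_t}[b,\mathcal L]f\|_Y^r\le\big(C_pM\|\nu f\|_X\big)^r\sum_{\alpha,\beta\ge0}56(1+\alpha+\beta)\,2^{-\varepsilon r(\alpha+\beta)} .$$
The series converges. Let $t\to\infty$. ∎

## 3. Admissible weights preserve the weight class

For $R\in\mathcal R$, let $\mathcal D(R)$ consist of $R$ and all its descendants. These boxes generate the Borel sets of $R$. Hence Lebesgue differentiation holds along them, by martingale convergence.

The first two lemmas are standard, and we include proofs to cover every basis. Lemma 3.1 is a form of Lerner's local oscillation formula [14].

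**Lemma 3.1.** *Let $g$ be measurable on $R$. Suppose that for each $Q\in\mathcal D(R)$ we are given $c_Q\in\mathbb C$ and $t_Q>0$ such that*
$$E_Q=\{x\in Q:|g(x)-c_Q|>t_Q\}$$
*has measure at most $\gamma|Q|$. Then there are collections $\mathcal P_k\subset\mathcal D(R)$, $k\ge0$, each consisting of disjoint boxes, whose unions $\Omega_k$ decrease and satisfy $|\Omega_k|\le2^{-k}|R|$, such that*
$$|g-c_R|\le2\sum_{k\ge0}\sum_{Q\in\mathcal P_k}t_Q1_Q\qquad\text{a.e. on }R.$$

*Proof.* Put $\mathcal P_0=\{R\}$. For each $Q\in\mathcal P_k$, put into $\mathcal P_{k+1}$ the maximal $P\in\mathcal D(Q)$ with $|P\cap E_Q|>2\gamma|P|$. These are proper descendants of $Q$. They cover $E_Q$ up to a null set, and their total measure is at most $|Q|/2$.

By maximality, $|P\cap E_Q|\le2\gamma\kappa|P|=|P|/4$. So some point of $P$ lies outside $E_Q\cup E_P$, which gives $|c_P-c_Q|\le t_P+t_Q$.

Almost every $x\in R$ belongs to only finitely many selected boxes $R=Q_0\supset\dots\supset Q_k$, and lies outside $E_{Q_k}$. Telescoping along this chain proves the claim. ∎

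Write $u\in W_s(\Lambda)$ if, for every $R\in\mathcal R$, we have $\log u\in L^1(R)$ and $\langle u\rangle_{s,R}\le\Lambda u_R$. This is the exponential form of the condition $u^s\in A_\infty$. In the rest of this section, constants depend only on $\Lambda$, $\kappa$ and the exponents $s$ or $\vec s$.

**Lemma 3.2.** *If $u\in W_s(\Lambda)$, then for some $\delta>0$ and all $R\in\mathcal R$,*
$$\langle|\log(u/u_R)|\rangle_R\lesssim1,\qquad\langle u_R/u\rangle_{\delta,R}\lesssim1,\qquad\langle u/u_R\rangle_{s+\delta,R}\lesssim1 .$$

*Proof.* The function $g=\log(u/u_R)$ has mean zero on $R$. Hence
$$\langle|g|\rangle_R=2\langle g^+\rangle_R\le\tfrac2s\langle e^{sg}\rangle_R\le\tfrac2s\Lambda^s .$$
This is the first bound. By Chebyshev's inequality, Lemma 3.1 applies to $\log u$ with $c_Q=\log u_Q$ and a constant $t_Q$. It gives $|g|\lesssim\sum_k1_{\Omega_k}$. Thus $\langle e^{\delta|g|}\rangle_R\lesssim1$ for small $\delta$, which proves the second bound.

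For the third, let $v=u^s$, normalised so that $\langle v\rangle_R=1$. By the first bound and the definition of $W_s(\Lambda)$, there is $c\in(0,1)$ such that $v\ge c\langle v\rangle_Q$ on at least half of each $Q\in\mathcal R$. For $t>1$, consider the maximal $Q\in\mathcal D(R)$ with $\langle v\rangle_Q>t$. They give
$$\int_{R\cap\{v>t\}}v\le\kappa t\sum|Q|\le2\kappa t\,|R\cap\{v>ct\}| .$$
Multiply by $\delta t^{\delta-1}$ and integrate over $1<t<m$. We obtain
$$\langle v\min(v,m)^\delta\rangle_R\le1+2\kappa\delta c^{-1-\delta}\langle v\min(v,m)^\delta\rangle_R .$$
For small $\delta$ the last term can be absorbed. Letting $m\to\infty$ gives $\langle v^{1+\delta}\rangle_R\le2$. The third bound follows after renaming $\delta$. ∎

Suppose now that $\|b\|_\nu<1$. For each $R\in\mathcal R$ choose $c_R$ with
$$|\{x\in R:|b-c_R|>\nu_R\}|\le\gamma|R|,$$
and put
$$D_R=\nu+\nu_R+|b-c_R| .$$
The next lemma is a variant of the weighted John–Nirenberg inequality in [18], and its proof follows the same idea. It makes no $A_\infty$ assumption on $\nu$ itself.

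**Lemma 3.3.** *If $u,\ u\nu\in W_s(\Lambda)$, then for some $\delta>0$,*
$$\langle uD_R\rangle_{s+\delta,R}\lesssim u_R\nu_R\qquad(R\in\mathcal R).$$

*Proof.* Choose $\delta$ so that the last bound of Lemma 3.2 holds for both $u$ and $u\nu$ with exponent $s+2\delta$. Put $t=s+\delta$. The terms $u\nu$ and $u\nu_R$ are then under control.

For the remaining term, Lemma 3.1 with $t_Q=\nu_Q$ gives
$$u|b-c_R|\le2\sum_k\phi_k,\qquad\phi_k=u\sum_{Q\in\mathcal P_k}\nu_Q1_Q .$$
Using Lemma 3.2, then Jensen's inequality, then Hölder's inequality with Lemma 3.2, we get
$$\int\phi_k^t\lesssim\sum_{Q\in\mathcal P_k}|Q|\,(u\nu)_Q^t\le\int_{\Omega_k}(u\nu)^t\lesssim2^{-k\delta/(s+2\delta)}|R|\,(u\nu)_R^t .$$
Sum over $k$, using the subadditivity of $\|\cdot\|_t^{\min(1,t)}$. ∎

**Remark 3.4.** Let $\nu\in A_\infty$, that is, $\nu\in W_1(\Lambda)$ for some $\Lambda$. Lemma 3.3 with $u=1$ and $s=1$ gives $\|b\|_{\mathrm{bmo}(\nu)}\lesssim\|b\|_\nu$. It also shows that $b\in L^{1+\delta}(R)$ when $\|b\|_\nu<\infty$. The reverse inequality $\|b\|_\nu\lesssim\|b\|_{\mathrm{bmo}(\nu)}$ follows from Chebyshev's inequality.

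We also need the implication
$$[\vec w]_{\vec s}\le\Lambda\quad\Longrightarrow\quad w\in W_{s_0}(\Lambda)\ \text{ and }\ w_i^{-1}\in W_{s_i}(\Lambda)\ \text{ for all }i. \tag{3.1}$$
To prove it, note that the logarithms of $w,w_1^{-1},\dots,w_n^{-1}$ have integrable positive parts on $R$ and sum to zero. So they are integrable, and the $n+1$ geometric means have product $1$. By Jensen's inequality, each factor in $[\vec w]_{\vec s}$ is at least the corresponding geometric mean. Hence each factor is at most $\Lambda$ times that mean.

For a fixed slot $j$, let $\vec\lambda[G]$ denote the tuple $\vec\lambda$ with $\lambda_j$ replaced by $G\lambda_j$.

**Proposition 3.5.** *Suppose that $[\vec\lambda]_{\vec s}\le\Lambda$, $[\vec\lambda[\nu]]_{\vec s}\le\Lambda$ and $\|b\|_\nu<1$. There are $\varepsilon\in(0,1]$ and $\Lambda_1<\infty$, depending only on $\vec s,\kappa,\Lambda$, such that*
$$[\vec\lambda[G]]_{\vec s}\le\Lambda_1$$
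*for every $G$ that is $\varepsilon$-admissible for $(b,\nu)$.*

*Proof.* Fix $R\in\mathcal R$. Put $\lambda=\prod_i\lambda_i$, $U=D_R/\nu_R$ and $V=D_R/\nu$. By (3.1),
$$\lambda,\ \lambda\nu\in W_{s_0}(\Lambda),\qquad(\nu\lambda_j)^{-1},\ \lambda_j^{-1}\in W_{s_j}(\Lambda).$$
Apply Lemma 3.3 with $u=\lambda$ and with $u=(\nu\lambda_j)^{-1}$. For some $\delta>0$,
$$\Big\langle\frac{\lambda}{\lambda_R}U\Big\rangle_{s_0+\delta,R}\lesssim1,\qquad\Big\langle\frac{(\lambda_j)_R}{\lambda_j}V\Big\rangle_{s_j+\delta,R}\lesssim1. \tag{3.2}$$
By Lemma 3.2, small powers of $\lambda_R/\lambda$ and of $\lambda_j/(\lambda_j)_R$ have bounded means on $R$. The function $UV$ is the product of these two functions and the two functions in (3.2). So Hölder's inequality gives, for some $\eta>0$,
$$\langle UV\rangle_{\eta,R}\lesssim1. \tag{3.3}$$

Since $D_R\ge\nu_R$, we have
$$\rho(x,y)\le D_R(x)+D_R(y)\le\frac{2D_R(x)D_R(y)}{\nu_R}.$$
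Thus $\rho(x,y)/\nu(y)\le2U(x)V(y)$ and $\rho(x,y)/\nu(x)\le2V(x)U(y)$. By (1.6),
$$\frac{G(x)}{G(y)}\le8e^6\,\big[U(UV)^\varepsilon\big](x)\,\big[V(UV)^\varepsilon\big](y).$$
Multiply by $\lambda(x)/\lambda_j(y)$. Take the $L^{s_0}$ mean in $x\in R$ and the $L^{s_j}$ mean in $y\in R$. This gives
$$\langle G\lambda\rangle_{s_0,R}\,\langle(G\lambda_j)^{-1}\rangle_{s_j,R}\lesssim\langle\lambda U(UV)^\varepsilon\rangle_{s_0,R}\,\langle\lambda_j^{-1}V(UV)^\varepsilon\rangle_{s_j,R}.$$

Choose $\varepsilon\in(0,1]$ with
$$\frac\varepsilon\eta\le\frac1s-\frac1{s+\delta}\qquad\text{for all }s\in\{s_0,\dots,s_n\}.$$
By Hölder's inequality, (3.2) and (3.3), the last product is $\lesssim\lambda_R/(\lambda_j)_R$. For $i\ne j$, (3.1) gives $\langle\lambda_i^{-1}\rangle_{s_i,R}\le\Lambda/(\lambda_i)_R$. Multiply these bounds and use $\lambda_R=\prod_i(\lambda_i)_R$. ∎

## 4. Proofs of Theorems A and B

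We prove Theorem B by induction on $N$, for all $\Lambda$ at once. The case $N=0$ is the hypothesis (1.4).

Let $N\ge1$. By (3.1), each $\log\nu_l=\log w-\log w^{\{l\}}$ is integrable on the boxes of $\mathcal R$, so $\|b_l\|_{\nu_l}$ is defined. By homogeneity, it suffices to prove (1.3) without the factor $\prod_l\|b_l\|_{\nu_l}$, assuming that $\|b_l\|_{\nu_l}<1$ for all $l$. We may also assume that all norms $\|w_if_i\|_{p_i}$ are finite.

Write $b=b_N$, $\nu=\nu_N$ and $j=j_N$. Let $T'$ be the commutator formed with the first $N-1$ symbols, so that $T_{\mathbf b}=[b,T']_j$.

Take $\varepsilon$ and $\Lambda_1$ from Proposition 3.5, and let $G$ be $\varepsilon$-admissible for $(b,\nu)$. Put $\vec v=\vec w[G/\nu]$. For $S\subset\{1,\dots,N-1\}$ and $\vec\lambda=\vec w^{\,S\cup\{N\}}$, we have
$$\vec\lambda[\nu]=\vec w^{\,S},\qquad\vec\lambda[G]=\vec v^{\,S}.$$
Proposition 3.5 therefore gives $[\vec v^{\,S}]_{\vec s}\le\Lambda_1$ for all such $S$.

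The induction hypothesis, applied to $\vec v$, now yields
$$\Big\|G\,\frac{w}{\nu_1\cdots\nu_N}\,T'(\vec f)\Big\|_p\le C'\Phi(\Lambda')\,\Big\|G\,\frac{w_j}\nu f_j\Big\|_{p_j}\prod_{i\ne j}\|w_if_i\|_{p_i}.$$
The constants $C'$ and $\Lambda'$ do not depend on $G$.

Freeze the functions $f_i$ with $i\ne j$. Apply Proposition 2.1 on the space of test functions, with
$$\mathcal Lf_j=T'(\vec f),\qquad\|f\|_X=\Big\|\frac{w_j}{\nu}f\Big\|_{p_j},\qquad\|g\|_Y=\Big\|\frac{w}{\nu_1\cdots\nu_N}g\Big\|_p .$$
Since $\|\nu f_j\|_X=\|w_jf_j\|_{p_j}$, its conclusion is the required estimate. This proves Theorem B.

Theorem A follows from Theorem 0 and Theorem B, with $\vec s=(p,p_1',\dots,p_n')$. All these exponents are finite by (1.1). ∎

**Remark 4.1 (other inputs).** If all $p_i$ are finite, test functions of finite norm are dense in the input spaces. So $T_{\mathbf b}$ has a unique bounded extension.

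In Theorem A, for any exponents (1.1), the estimate also holds whenever the commutator has its usual direct meaning. Precisely, suppose that there are $q_i\in(1,\infty)$ such that
$$f_i\prod_{l\in S}b_l\in L^{q_i}\qquad\text{for all }S\subset\{l:j_l=i\}.$$
Truncate $f_i$ to the set where $|x|$, $|f_i|$, all $|b_l|$ and all $|\log\nu_l|$ are at most $t$. By dominated convergence and the unweighted boundedness of $T$, the commutators of the truncations converge to $T_{\mathbf b}(\vec f)$ a.e. along a sequence $t\to\infty$. Fatou's lemma gives (1.3).

By Remark 3.4, this covers all $f_i\in L_c^\infty$ in the setting of (1.2). By the John–Nirenberg inequality, it does so for unweighted symbols of any order. Thus Theorem A contains both (1.2) and the main theorem of [19].

## 5. Proof of Theorem C

Part (a) uses the median method [15, 10]. For complex symbols, a complex version of that method is available; see [17]. The following pigeonhole lemma is enough here.

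**Lemma 5.1.** *For each $\theta\in(0,1)$ there is $c=c(\theta,\gamma)>0$ with the following property. Suppose that $|\tilde R|=|R|$ and $0<t<\operatorname{osc}(b;R)$. Then there are $A\subset\tilde R$, $B\subset R$ and $\omega\in\mathbb C$, with $|A|,|B|\ge c|R|$ and $|\omega|=1$, such that*
$$\omega\big(b(x)-b(y)\big)\in P:=\{z:\operatorname{Re}z\ge t/2,\ |\operatorname{Im}z|\le\theta\operatorname{Re}z\}\qquad(x\in A,\ y\in B).$$

*Proof.* Give $\tilde R\times R$ normalised measure. For each $x$, the set $\{y\in R:|b(y)-b(x)|>t\}$ has measure greater than $\gamma|R|$. The set $\{|z|>t\}$ is covered by $m=m(\theta)$ rotations of $P$. Hence, for some $\omega$, the set
$$E=\{(x,y)\in\tilde R\times R:\ \omega(b(x)-b(y))\in P\}$$
has measure at least $\gamma/m$. Since $P$ is an intersection of three half-planes, $E$ is defined by three inequalities $\varphi_k(x)\ge\psi_k(y)$, $k=1,2,3$, with real measurable $\varphi_k,\psi_k$.

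Let $q=\lceil12m/\gamma\rceil$ and fix $k$. Partition $\tilde R$ into sets $A_1,\dots,A_q$ of equal measure, ordered by nondecreasing values of $\varphi_k$. Level sets may be split if necessary. Partition $R$ into $B_1,\dots,B_q$ in the same way, using $\psi_k$.

Call $A_a\times B_{a'}$ *undecided* if the $k$-th inequality holds at some of its points and fails at others. In that case the inequality holds everywhere on $A_{a+e}\times B_{a'-e}$ for $e\ge1$. So there is at most one undecided cell for each value of $a+a'$, and the undecided cells have total measure at most $2/q$. Over the three values of $k$, they cover measure at most $6/q\le\gamma/(2m)$.

The common refinement of the three partitions has at most $q^6$ product cells. A refined cell that meets $E$ and lies in no undecided cell is contained in $E$. Such cells have total measure at least $\gamma/(2m)$. Hence one of them, $A\times B$, has measure at least $c=\gamma/(2mq^6)$. ∎

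**Proof of (a).** The bound $\mathcal N\lesssim\|b\|_\nu^N$ is Theorem A. For the converse, fix $\theta\in(0,1)$ with
$$N\arctan\theta+\arccos(C_0^{-2})<\pi/2 .$$
Let $R\in\mathcal R$ and $0<t<\operatorname{osc}(b;R)$. Take $A,B,\omega$ from Lemma 5.1.

By (3.1) and Lemma 3.2, the functions $\log w_i$ and $\log\nu$ have bounded mean oscillation on $\mathcal R$. In particular $\nu_R\approx\nu_{R^*}$. By Chebyshev's inequality, outside a subset of $R^*$ of measure at most $c|R|/2$ we have $w_i\approx(w_i)_{R^*}$ for all $i$, and $\nu\approx\nu_R$.

Remove this subset from $A$ and $B$. Shrink $B$ slightly more, so that $b$ is bounded on it. We keep $|A|,|B|\ge c|R|/3$, and $1_B$ is now a test function.

For a.e. $x\in A$,
$$\zeta\omega^NT_{\mathbf b}(1_B,\dots,1_B)(x)=\int_{B^n}\zeta K(x,\vec y)\prod_{l=1}^N\omega\big(b(x)-b(y_{j_l})\big)\,d\vec y .$$
By (1.5) and the choice of $\theta$, the real part of the integrand is $\gtrsim t^N|R|^{-n}$. So the left side has modulus $\gtrsim t^N$. The definition of $\mathcal N$ gives
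$$t^N\nu_R^{-N}\,w_{R^*}|R|^{1/p}\lesssim\mathcal N\prod_i(w_i)_{R^*}|R|^{1/p_i}=\mathcal N\,w_{R^*}|R|^{1/p}.$$
Let $t\uparrow\operatorname{osc}(b;R)$ and take the supremum over $R$. ∎

**Proof of (b).** Fix $S$ and $R$. For $T_0$, the rectangles $R$ and $\tilde R$ are disjoint. Put
$$b_l=\nu_l1_R\quad(l\in S),\qquad b_l=\nu_l1_{\tilde R}\quad(l\notin S).$$
Since $|b_l|\le\nu_l$ and $\log\nu_l$ lies in little BMO, Chebyshev's inequality gives $\|b_l\|_{\nu_l}\lesssim1$, uniformly in $R$.

Let $f_i\ge0$ be test functions supported in $R$, and put $g_i=f_i\prod_{l\in S,\,j_l=i}\nu_l$. Then $w_if_i=w_i^Sg_i$. On $\tilde R$,
$$\frac{w}{\nu_1\cdots\nu_N}\,|(T_0)_{\mathbf b}(\vec f)|=w^S\,|T_0(\vec g)|\gtrsim w^S\prod_i\langle g_i\rangle_R .$$
The $g_i$ range over all nonnegative test functions supported in $R$. So (1.3), duality and monotone convergence give
$$\langle w^S\rangle_{p,\tilde R}\prod_i\langle(w_i^S)^{-1}\rangle_{p_i',R}\lesssim1 .$$

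Each factor here is at least the corresponding geometric mean. The product of those means is $(w^S)_{\tilde R}/(w^S)_R$, which is $\approx1$ because $\log w^S$ lies in little BMO. Hence each factor is at most a constant times its geometric mean. Every rectangle occurs both as an $R$ and as an $\tilde R$. Multiplying the resulting bounds on a single rectangle shows that $\vec w^{\,S}\in A_{\vec p}$. ∎
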